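\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\diag}{\mathrm{diag}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Complexity rank for simple $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

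\begin{abstract}
Complexity rank is an ordinal-valued invariant introduced by Willett and Yu. Jaime and Willett computed it for UCT Kirchberg algebras. We determine it for all simple, separable, unital $C^*$-algebras.

We first show that an infinite-dimensional such algebra of finite complexity, of any ordinal rank, is $\JS$-stable and has real rank zero. We then show that every classifiable algebra of real rank zero has rank at most two, and has rank at most one exactly when its $K_1$-group is torsion free.

Simplicity is essential. Among non-simple algebras every rank up to $\omega$ occurs, and weak complexity rank one does not imply real rank zero.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Background}

Willett and Yu \cite{WY} introduced the following way of cutting a $C^*$-algebra into simpler pieces, in order to study the Universal Coefficient Theorem (UCT).

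\begin{definition}\label{dec}
A unital $C^*$-algebra $A$ \emph{decomposes} over a class $\mathcal C$ if, given a finite set $X\subseteq A$ and $\epsilon>0$, one can find $C^*$-subalgebras $C,D,E\in\mathcal C$ containing $1_A$ and a positive contraction $h\in E$ such that:
\begin{enumerate}[(i)]
\item $\|[h,x]\|<\epsilon$ for $x\in X$;
\item $hx\in_\epsilon C$, $(1-h)x\in_\epsilon D$ and $h(1-h)x\in_\epsilon E$ for $x\in X$;
\item $e\in_\epsilon C$ and $e\in_\epsilon D$ for every contraction $e\in E$.
\end{enumerate}
Let $\mathcal D_0$ consist of the unital locally finite-dimensional $C^*$-algebras. For an ordinal $\alpha>0$, let $\mathcal D_\alpha$ consist of those that decompose over $\bigcup_{\beta<\alpha}\mathcal D_\beta$. An algebra has \emph{finite complexity} if it lies in some $\mathcal D_\alpha$, and the least such $\alpha$ is its \emph{complexity rank}.
\end{definition}

Note that finite complexity allows the rank to be an infinite ordinal. Algebras of finite complexity are nuclear, and the separable ones satisfy the UCT \cite{WY}.

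Jaime and Willett \cite[Theorems 1.5 and 1.6]{JW} proved that $K_1$ is torsion free in rank at most one. They also proved that a unital UCT Kirchberg algebra has rank one if its $K_1$-group is torsion free, and rank two otherwise. Two further results appeared recently. An and Liu \cite{AL} proved that rank at most one implies real rank zero. An, Li and Liu \cite{ALL} proved that unital A$\mathbb T$ algebras of real rank zero have rank at most one. These results do not give upper bounds for stably finite algebras with torsion in $K$-theory, and they leave open which simple algebras have rank two or more.

Jaime and Willett also studied a weaker notion: $A$ has \emph{weak complexity rank at most one} if Definition \ref{dec} holds with $C$ and $D$ finite-dimensional, with $h\in A$, and with all conditions involving $E$ deleted. For simple, separable, unital algebras they showed that this is equivalent to having real rank zero and nuclear dimension at most one \cite[Theorem 1.4]{JW}.

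\subsection*{Results}

We call a $C^*$-algebra \emph{classifiable} if it is simple, separable, unital, nuclear and $\JS$-stable, and satisfies the UCT. Here $\JS$ is the Jiang--Su algebra. Our main theorem is as follows.

\begin{theorem}\label{main}
For a simple, separable, unital, infinite-dimensional $C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ has finite complexity;
\item $A$ has complexity rank at most two;
\item $A$ is classifiable and has real rank zero.
\end{enumerate}
When these hold, the rank is zero if $A$ is AF, one if $A$ is not AF and $K_1(A)$ is torsion free, and two if $K_1(A)$ has torsion.
\end{theorem}

This answers \cite[Question 6.3]{JW}, on AH and ASH algebras of real rank zero, for classifiable algebras. It also shows that the whole hierarchy collapses at level two for simple algebras, a statement which does not need separability (Corollary \ref{nonsep}). The Kirchberg case of the upper bound is taken from \cite{JW}.

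Finite integer rank gives finite nuclear dimension \cite{JW}, and hence $\JS$-stability in the simple case \cite{Wi}. That route is closed at infinite ranks, as the bound on nuclear dimension grows with the rank. We use instead two properties that pass through a decomposition with no loss, and that hold without simplicity.

\begin{theorem}\label{intro structure}
Let $A$ be a unital $C^*$-algebra of finite complexity.
\begin{enumerate}[(i)]
\item In each hereditary subalgebra of $A$, finite sets can be approximated by finite-dimensional subalgebras in the uniform trace norm.
\item The Cuntz semigroup of $A$ is almost unperforated.
\end{enumerate}
\end{theorem}

Our last theorem shows that simplicity cannot be removed from Theorem \ref{main}, or from \cite[Theorem 1.4]{JW}.

\begin{theorem}\label{intro nonsimple}
There are separable unital $C^*$-algebras $A_N$, $N\geq1$, of weak complexity rank one, whose complexity ranks $r_N$ satisfy $\log_2N<r_N\leq N+1$. The algebra $A_2$ does not have real rank zero. Moreover, every ordinal $\alpha\leq\omega$ is the complexity rank of a separable $C^*$-algebra.
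\end{theorem}

Thus the weak half of \cite[Question 6.5]{JW} has a negative answer, in contrast to the half settled in \cite{AL}. The last statement partly answers \cite[Question 6.4]{JW}. We do not settle the UCT problem: by Theorem \ref{main}, a simple, separable, unital, nuclear, $\JS$-stable algebra of real rank zero has finite complexity exactly when it satisfies the UCT.

\subsection*{Outline of the paper}

Section \ref{basic} collects preliminaries. Sections \ref{trace sec} and \ref{comp sec} prove Theorem \ref{intro structure} and deduce that (i) implies (iii) in Theorem \ref{main}. Section \ref{class sec} proves the upper bounds, using classification of both algebras and morphisms. Section \ref{nonsimple sec} proves Theorem \ref{intro nonsimple}, and Section \ref{questions} lists some questions.

\subsection*{Notation and conventions}

We write $x\in_\epsilon S$ if $x$ is at distance less than $\epsilon$ from $S$. An element $c$ is a \emph{unit for} a set $Y$ if $cy=yc=y$ for all $y\in Y$; it need not belong to $Y$. We put $A_\infty:=\ell^\infty(A)/c_0(A)$, and regard $A$ as the constant sequences. For $C^*$-subalgebras $B_n\subseteq A$, we write $B_\infty$ for the image of $\prod B_n$ in $A_\infty$. The tracial state space of $A$ is $T(A)$. Order zero maps are completely positive and contractive, and tensor products are spatial.

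\section{Definitions and basic properties}\label{basic}

We use the following facts from \cite[Section 2]{JW} without comment. Each $\mathcal D_\alpha$ is closed under finite direct sums and quotients. It contains every unital algebra whose finite subsets can be approximated by subalgebras in $\mathcal D_\alpha$. Finite complexity passes to tensor products, in particular to matrix algebras, and finite ranks are subadditive on tensor products.

\begin{remark}\label{induction}
A locally finite-dimensional algebra decomposes over finite-dimensional ones, with $h=1$. So to prove that all algebras of finite complexity have some property, it suffices to check it for finite-dimensional algebras, and for algebras of finite complexity that decompose over algebras with the property.
\end{remark}

\begin{lemma}\label{seq}
Suppose that $A$ decomposes over $\mathcal C$, and let $S\subseteq A$ be a separable $C^*$-subalgebra. There are data $(C_n,D_n,E_n,h_n)$ as in Definition \ref{dec}, with tolerances tending to zero, such that $h:=(h_n)\in E_\infty$ commutes with $S$, such that $E_\infty\subseteq C_\infty\cap D_\infty$, and such that for $f\in C[0,1]$,
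\[
f(h)S\subseteq C_\infty \text{ if } f(0)=0,\qquad f(h)S\subseteq D_\infty \text{ if } f(1)=0,\qquad f(h)S\subseteq E_\infty \text{ if } f(0)=f(1)=0.
\]
\end{lemma}

\begin{proof}
Apply the definition to increasing finite sets with dense union in $S$. Then approximate $f$ by polynomials divisible by $t$, by $1-t$, or by $t(1-t)$, respectively.
\end{proof}

We refer to \cite{APT} for the Cuntz semigroup $\Cu(A)$, the subequivalence relation $\lesssim$, and compact containment $\ll$. Recall that $\|a-b\|\leq\epsilon$ implies $(a-\epsilon)_+\lesssim b$. Recall also that each element of $\Cu(A)$ is the supremum of a $\ll$-increasing sequence of classes from matrix algebras over $A$. We write $x<_sy$ if $(k+1)x\leq ky$ for some $k\geq1$. The semigroup is \emph{almost unperforated} if $x<_sy$ implies $x\leq y$.

A \emph{functional} on $\Cu(A)$ is a monoid map to $[0,\infty]$ that preserves order and suprema of increasing sequences. For nuclear $A$, the functionals are the maps $d_\tau([a])=\lim_n\tau(a^{1/n})$, where $\tau$ is a lower semicontinuous trace; see \cite[Section 4]{ERS} and \cite[Remark 2.29]{BK}. We need the following consequence of \cite[Proposition 2.2.6]{Rob}.

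\begin{lemma}\label{functionals}
If $2\lambda(x)\leq\lambda(y)$ for every functional $\lambda$, then $x'<_sy$ for every $x'\ll x$. \qed
\end{lemma}

\section{Approximation in trace}\label{trace sec}

For a $C^*$-algebra $H$, put $\|x\|_2:=\sup_\tau\tau(x^*x)^{1/2}$, where $\tau$ ranges over the positive traces on $H$ of norm at most one. The sequences with $\|x_n\|_2\to0$ form a closed ideal $J$ of $H_\infty$.

\begin{definition}
A $C^*$-algebra $H$ is \emph{locally finite-dimensional in trace} if for each finite $X\subseteq H$ and $\epsilon>0$ there is a finite-dimensional $C^*$-subalgebra $F\subseteq H$, possibly zero, such that each $x\in X$ satisfies $\|x-y\|_2<\epsilon$ for some $y\in F$ with $\|y\|\leq\|x\|$.
\end{definition}

Our goal in this section is part (i) of Theorem \ref{intro structure}.

\begin{theorem}\label{lft}
Every hereditary $C^*$-subalgebra of an algebra of finite complexity is locally finite-dimensional in trace.
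\end{theorem}

The first lemma lets us apply the inductive hypothesis inside a given hereditary subalgebra.

\begin{lemma}\label{local}
Let $H\subseteq A$ be hereditary, and let $B_n\subseteq A$ be $C^*$-subalgebras all of whose hereditary subalgebras are locally finite-dimensional in trace. Let $Y\subseteq B_\infty$ be a separable $C^*$-subalgebra. Suppose that $c\in B_\infty$ and $e\in H$ are positive contractions, that $c$ is a unit for $Y$, and that $ec=c$.

Then there are finite-dimensional $C^*$-subalgebras $F_n\subseteq H$ such that $F_\infty\subseteq B_\infty$, such that $c$ is a unit for $F_\infty$, and such that $Y\subseteq F_\infty+J$.
\end{lemma}

\begin{proof}
Lift $c$ to positive contractions $c_n\in B_n$. For $\delta_n\in(0,1/2)$, let $K_n$ be the hereditary subalgebra of $B_n$ generated by $(c_n-1+\delta_n)_+$. If $(y_n)$ lifts an element of $Y$, then $(1-c_n)y_n$ and $y_n(1-c_n)$ tend to zero. As $Y$ is separable, we may therefore let $\delta_n\to0$ so slowly that $Y\subseteq K_\infty$. Clearly $c$ is a unit for $K_\infty$.

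Let $f:[0,1]\to[0,1]$ be continuous, zero on $[0,1/4]$ and one on $[1/2,1]$. Put $d_n:=f(c_n)$, which is a unit for $K_n$, and put $w_n:=ed_n$. Since $ec=c$, we have $(1-e)g(c_n)\to0$ for all $g\in C_0(0,1]$. Taking $g=f$ gives $w_n-d_n\to0$. Taking $g$ with $gf=f$ gives $w_n^*w_n\geq d_n^2/2$ for large $n$. For such $n$, the algebra $K_n$ lies in the hereditary subalgebra of $A$ generated by $|w_n|$.

Let $w_n=v_n|w_n|$ be the polar decomposition in $A^{**}$. As $w_nw_n^*\in H$, the map $\theta_n(y):=v_nyv_n^*$ embeds $K_n$ in $H$. For contractions $y\in K_n$ we have
\[
v_ny=v_nd_ny\approx v_n|w_n|y=w_ny\approx d_ny=y,
\]
with errors tending to zero uniformly in $y$. Hence the sequences $(\theta_n(K_n))$ and $(K_n)$ define the same subalgebra of $A_\infty$.

Each $\theta_n(K_n)$ is locally finite-dimensional in trace, and traces on $H$ restrict to it. Choose lifts to $\prod\theta_n(K_n)$ of a dense sequence in $Y$. Choose $F_n\subseteq\theta_n(K_n)$ approximating the $n$th terms of the first $n$ lifts to within $1/n$ in trace norm. As $F_\infty+J$ is closed, it contains $Y$.
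\end{proof}

We now modify $h$ inside $E$ so that it is nearly a projection for all traces at once. An and Liu \cite{AL} also cut with spectral projections taken from $E$. Here the level of the cut is chosen separately in each matrix block.

\begin{proof}[Proof of Theorem \ref{lft}]
By Remark \ref{induction}, we may assume that $A$ decomposes over algebras for which the conclusion holds. Let $H\subseteq A$ be hereditary, let $X\subseteq H$ be a finite set of contractions, and let $N\in\N$. After a small perturbation of $X$, there are positive contractions $e_0,e_1,e_2\in H$ such that $e_0$ is a unit for $X$, $e_1e_0=e_0$ and $e_2e_1=e_1$. Apply Lemma \ref{seq} to $S:=C^*(X,e_0,e_1,e_2)$.

\medskip\noindent\emph{Step 1: the overlap.} Let $U:=(1/3,2/3)$. Let $Y\subseteq E_\infty$ be the closed span of the elements $f(h)s$ with $f\in C_0(U)$ and $s\in C^*(X,e_0)$. Let $g:[0,1]\to[0,1]$ be continuous, one on $U$, and zero outside $(1/4,3/4)$. Lemma \ref{local}, with $c=e_1g(h)$ and $e=e_2$, gives $F_n\subseteq H$ with $F_\infty\subseteq E_\infty$ and $Y\subseteq F_\infty+J$. As $c\leq e_1$ and $c\leq g(h)$, both $e_1$ and $g(h)$ are units for $F_\infty$.

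Choose disjoint closed intervals $U_1,\dots,U_N\subseteq U$, and orthogonal positive contractions $\phi_i\in C_0(U)$ with $\phi_i=1$ on $U_i$. The elements $e_0\phi_i(h)\in Y$ are orthogonal positive contractions. Modulo $J$, they are therefore represented by orthogonal positive contractions $b_{i,n}\in F_n$. In each matrix block of $F_n$, some $b_{i,n}$ has normalized trace at most $1/N$. Assign one such index $i$ to each block, and let $z_{i,n}$ be the sum of the units of the blocks with index $i$. Then
\begin{equation}\label{small}
\tau\Big(\sum_iz_{i,n}b_{i,n}\Big)\leq\frac1N
\end{equation}
for every trace $\tau$ on $H$ of norm at most one. Write $z_i:=(z_{i,n})_n\in F_\infty$.

\medskip\noindent\emph{Step 2: the new cut.} Let $f_i\in C[0,1]$ be zero to the left of $U_i$, one to its right, and linear on $U_i$. Put
\[
w_i:=e_0(f_i-f_1)(h)\in Y,\qquad \tilde h:=f_1(h)+\mathrm{Re}\sum_iz_iw_i\in E_\infty.
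\]
Note that $\tilde h$ commutes with $e_1$.

Let $Q\subseteq H_\infty$ consist of the elements for which $e_1$ is a unit. It contains $X$, $Y$ and $F_\infty$. It is an ideal in the commutant of $e_1$ in $A_\infty$, and hence so is $Q\cap J$. We write $\equiv$ for equality in this commutant modulo $Q\cap J$. In the quotient, the $z_i$ are orthogonal projections that commute with $Y$, and their sum is a unit for $Y$.

For $x\in X$ we have $w_ix=xw_i\in Y$, so $\tilde hx\equiv x\tilde h$. We also have
\begin{equation}\label{calculus}
\psi(\tilde h)x\equiv\psi(f_1(h))x+\sum_iz_i(\psi\circ f_i-\psi\circ f_1)(h)x
\end{equation}
for each continuous function $\psi$ on $\R$. Indeed, for $\psi(t)=t^m$ this follows by induction on $m$, using that $\tilde hz_iy\equiv z_if_i(h)y$ for $y\in Y$. The general case follows by approximation.

Choose continuous $\psi_0,\psi_1:\R\to[0,1]$, supported in $(-\infty,1/3]$ and $[2/3,\infty)$ respectively, with $\psi_0(0)=\psi_1(1)=1$. Put $\psi:=1-\psi_0^2-\psi_1^2$ and $x_j:=\psi_j(\tilde h)x\psi_j(\tilde h)$. As $\psi(0)=\psi(1)=0$, we have $\psi(f_1(h))x\in Y$, so line \eqref{calculus} gives
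\[
x-x_0-x_1\equiv\psi(\tilde h)x\equiv\sum_iz_i\psi(f_i(h))x.
\]
Now $xx^*\leq e_0$ and $(\psi\circ f_i)^2\leq\phi_i$. So, modulo $J$, the right side times its adjoint is at most $\sum_iz_ie_0\phi_i(h)$. By line \eqref{small}, any lift $(t_n)$ of $x-x_0-x_1$ to $\ell^\infty(H)$ satisfies
\begin{equation}\label{error}
\limsup_n\|t_n\|_2\leq N^{-1/2}.
\end{equation}

\medskip\noindent\emph{Step 3: the two sides.} Let $g_1\in C_0(0,1]$ be one on $[1/4,1]$. Then $g_1(h)$ is a unit for $\tilde h$. Hence, if $\chi$ is continuous and $\chi(0)=0$, then $\chi(\tilde h)S=\chi(\tilde h)g_1(h)S\subseteq C_\infty$. The same argument with $1-\tilde h$ shows that $\chi(\tilde h)S\subseteq D_\infty$ if $\chi(1)=0$.

Choose continuous $\chi_0,\chi_1:\R\to[0,1]$, supported in $(-\infty,1/2]$ and $[1/2,\infty)$, with $\chi_j\psi_j=\psi_j$. Put $c_j:=\chi_j(\tilde h)e_1$. These are orthogonal positive contractions, $e_2c_j=c_j$, and $c_j$ is a unit for every $x_j$. Moreover $c_1,x_1\in C_\infty$ and $c_0,x_0\in D_\infty$.

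Two more applications of Lemma \ref{local} give finite-dimensional $F^0_n,F^1_n\subseteq H$ such that $x_j\in F^j_\infty+J$ for all $x\in X$, and such that $c_j$ is a unit for $F^j_\infty$. The product of the units of $F_n^0$ and $F^1_n$ tends to zero. After conjugating $F_n^1$ by unitaries in the unitization of $H$ that tend to one, we may assume that the two algebras are orthogonal. Modulo $J$, each $x_j$ is represented by elements of $F_n^j$ of norm at most $\|x\|$. By line \eqref{error}, for large $n$ the algebra $F_n^0\oplus F_n^1$ approximates $X$ to within $2N^{-1/2}$ in the required sense.
\end{proof}

We record one consequence for later use.

\begin{lemma}\label{oz}
Let $H$ be locally finite-dimensional in trace, let $X\subseteq H$ be finite, and let $\phi:M_l\to M_k(H)$ be order zero. There are finite-dimensional $F_n\subseteq H$ with $X\subseteq F_\infty+J$, and order zero maps $\psi_n:M_l\to M_k(F_n)$, such that the entries of $\psi_n(t)-\phi(t)$ tend to zero in $\|\cdot\|_2$ for all $t\in M_l$.
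\end{lemma}

\begin{proof}
Choose $F_n$ so that $F_\infty+J$ contains $X$ and the entries of $\phi(M_l)$. Then $\phi$ induces an order zero map into $M_k((F_\infty+J)/J)$, which is a quotient of $M_k(\prod F_n)$. This map lifts, because the cone over $M_l$ is projective \cite{Lo}.
\end{proof}

\section{Comparison}\label{comp sec}

In this section we prove the following strengthening of part (ii) of Theorem \ref{intro structure}, and apply it to simple algebras.

\begin{theorem}\label{star}
Every $C^*$-algebra $A$ of finite complexity has the following property.
\begin{itemize}
\item[$(*)$] If $x'\ll x<_sy$ in $\Cu(A)$, then $x'\leq[p]\leq y$ for some projection $p\in A\otimes\K$.
\end{itemize}
In particular, $\Cu(A)$ is almost unperforated.
\end{theorem}

\subsection{The inductive step}

A decomposition first yields $(*)$ with a loss of a constant factor. We then remove the loss using Theorem \ref{lft}. The plan of treating most of an element tracially, and the remainder by a weak form of comparison, comes from \cite{Wi,MS}. For another self-improvement result for comparison, see \cite{APTV}.

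\begin{lemma}\label{two colours}
Suppose that $A$ decomposes over algebras satisfying $(*)$, and let $L\in\N$. If $x'\ll x$ and $2Lx<_sy$, then there are projections $p_0,p_1$ with $x'\leq[p_0]+[p_1]$ and $L[p_i]\leq y$ for $i=0,1$.
\end{lemma}

\begin{proof}
Choose $k$ with $lx\leq ky$, where $l:=2L(k+1)$. For suitable $r$ and $\epsilon>0$ there are $a,b\in M_r(A)_+$ with
\[
x'\leq[(a-5\epsilon)_+],\qquad l[a]\leq k[b],\qquad [b]\leq y.
\]
Choose a rectangular matrix $w$ over $A$ with $\|wb^{\oplus k}w^*-a^{\oplus l}\|<\epsilon$. Apply Lemma \ref{seq} to the algebra generated by the entries of $a$, $b$ and $w$.

For large $m$, the matrix $w':=h^{1/m}w$ over $C_\infty$ satisfies $\|w'(hb)^{\oplus k}w'^*-(ha)^{\oplus l}\|<\epsilon$. Lift $ha$ and $hb$ to positive elements $a_n,b_n\in M_r(C_n)$. For small $\delta>0$ and all large $n$, we obtain
\[
l[(a_n-\epsilon)_+]\leq k[(b_n-\delta)_+]\quad\text{in }\Cu(C_n).
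\]
Write $z:=[(a_n-\epsilon)_+]$. As $\Cu(C_n)$ is almost unperforated, $2Lz\leq[(b_n-\delta)_+]$. Applying $(*)$ in $C_n$ to $z<_s2z$ gives a projection $p_0$ with $[(a_n-2\epsilon)_+]\leq[p_0]\leq2z$. For large $n$ we also have $(b_n-\delta)_+\lesssim h_n^{1/2}bh_n^{1/2}\lesssim b$ over $A$. Hence $L[p_0]\leq y$.

The same argument in $D_n$, with lifts $a_n'$ of $(1-h)a$, gives $p_1$. For large $n$, the element $a$ is within $5\epsilon$ of $(a_n-2\epsilon)_++(a'_n-2\epsilon)_+$. So $x'\leq[p_0]+[p_1]$.
\end{proof}

The next lemma is a variant of familiar constructions of orthogonal elements; compare \cite{RT}.

\begin{lemma}\label{combine}
If $p_0,p_1$ are projections with $2[p_0]\leq y$ and $2[p_1]\leq y$, then there is $z\in\Cu(A)$ with $2z\leq y$ and $[p_0]+[p_1]\leq5z$.
\end{lemma}

\begin{proof}
Let $H$ be the hereditary subalgebra generated by a representative of $y$. It contains a projection $e$ with $[e]=2[p_0]$, and $2\times2$ matrix units $f_{ij}$ with $[f_{11}]=[p_1]$. Put
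\[
g:=\sum_if_{1i}ef_{i1},\qquad v:=(\tfrac14f_{11}-g)_+,\qquad t:=\sum_if_{i1}v^{1/2}f_{1i}.
\]
Then $[t]=2[v]$. Also $[p_1]\leq[v]+[g]\leq[v]+4[p_0]$, since $v+g\geq f_{11}/4$.

With $f:=f_{11}+f_{22}$, we have $fef\leq2\sum_if_{ii}ef_{ii}\leq2\sum_if_{i1}gf_{1i}$. As $v^{1/2}gv^{1/2}\leq v/4$, it follows that $tet\leq t^2/2$. Hence
\[
[t]=[t(1-e)t]=[(1-e)t^2(1-e)].
\]
The last element lies in $H$ and is orthogonal to $e$. So $z:=[p_0]+[v]$ has the required properties.
\end{proof}

\begin{corollary}\label{weak star}
Suppose that $A$ decomposes over algebras satisfying $(*)$. If $x'\ll x$ and $48x<_sy$, then $x'\leq[q]\leq y$ for some projection $q$.
\end{corollary}

\begin{proof}
Choose $x'\ll x''\ll x$. Apply Lemma \ref{two colours} with $L=2$ to $12x''\ll12x$, and then apply Lemma \ref{combine}. This gives $z$ with $2z\leq y$ and $12x''\leq5z$. In particular $2x''<_sz$. Lemma \ref{two colours} with $L=1$ now gives projections $q_0,q_1$ with $x'\leq[q_0]+[q_1]\leq2z\leq y$.
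\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
Property $(*)$ is clear for finite-dimensional algebras. By Remark \ref{induction} we may thus assume that Corollary \ref{weak star} applies to $A$. Let $x'\ll x$ and $(k+1)x\leq ky$.

Choose $a,b\in M_r(A)_+$ and $\delta>0$ with $x'\ll[(a-2\delta)_+]$, $(k+1)[a]\leq k[b]$ and $[b]\leq y$. Let $H\subseteq M_r(A)$ be the hereditary subalgebra generated by $b$. There is $w$ with $w^*w=(a-\delta)_+^{\oplus(k+1)}$ and $ww^*\in M_k(H)$. Let $f$ be zero on $[0,\delta]$, one on $[2\delta,\infty)$, and linear in between. Conjugating $t\mapsto t\otimes f(a)$ by the polar part of $w$ gives an order zero map $\phi:M_{k+1}\to M_k(H)$ such that $c:=\phi(e_{11})$ satisfies $x'\ll[(c-1/2)_+]$.

Put $\epsilon:=1/(96(k+1))$. Apply Theorem \ref{lft} and Lemma \ref{oz} to $\phi$. Let $F:=F_n$, and let $p'\in M_k(F)$ be the support projection of $\psi_n(e_{11})$. Then $(k+1)[p']\leq k[1_F]$ in $\Cu(F)$. Put $s:=c^{1/2}(1-p')c^{1/2}$. Since $(1-p')\psi_n(e_{11})=0$, for large $n$ we have $\tau(s)\leq\epsilon/2$ for every tracial state $\tau$ on $H$, extended to $M_k(H)$ without normalizing. Fix such an $n$.

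Put $z:=[(s-1/2)_+]$. As $c=c^{1/2}p'c^{1/2}+s$, we have
\begin{equation}\label{bulk}
x'\ll[p']+z.
\end{equation}
Moreover $\lambda(z)\leq\epsilon\lambda([b])$ for every functional $\lambda$. If $0<\lambda([b])<\infty$, then $\lambda$ comes from a trace whose restriction to $H$ has norm $\lambda([b])$, and the inequality follows from the estimate on $s$. If $\lambda([b])=0$, it follows from $z\leq k[b]$. If $\lambda([b])=\infty$, it is trivial.

Comparing ranks in the blocks of $F$, we find a projection $p\in F$ equivalent to $p'$ with $[p]\leq k[1_F-p]$. Put $y_1:=[(1-p)b(1-p)]$. As $F\subseteq H$, we have $[b]=[p]+y_1$ and $[1_F-p]\leq y_1$. Hence $[b]\leq(k+1)y_1$, and so $96\lambda(z)\leq\lambda(y_1)$ for all $\lambda$.

By line \eqref{bulk}, there are $z''\ll z'\ll z$ with $x'\leq[p]+z''$. Lemma \ref{functionals} gives $48z'<_sy_1$. Corollary \ref{weak star} then gives a projection $q$ with $z''\leq[q]\leq y_1$. Thus $x'\leq[p\oplus q]\leq[b]\leq y$.
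\end{proof}

\subsection{Simple algebras}

\begin{lemma}\label{divide}
Let $A$ be simple, unital, infinite-dimensional, and locally finite-dimensional in trace, with $T(A)\neq\emptyset$. For $m\in\N$ and $\epsilon>0$, there is a $*$-homomorphism $\theta:M_m\to A$ with $\tau(1-\theta(1))<\epsilon$ for all $\tau\in T(A)$.
\end{lemma}

\begin{proof}
Fix $l>2m/\epsilon$. Glimm's lemma gives a non-zero order zero map $\phi:M_l\to A$. By simplicity, $1=\sum_jy_j^*\phi(e_{11})y_j$ for finitely many $y_j\in A$. Apply Lemma \ref{oz} to $\phi$ and the $y_j$.

Let $z_n$ be the sum of the units of the blocks of $F_n$ of size at least $l$. The map $\psi_n$ takes values in $z_nF_n$. So there are $t_n\in z_nF_n$ with $\|1-t_n\|_2\to0$, and it follows that $\|1-z_n\|_2\to0$. In a block of size at least $l$, we can embed $M_m$ so that the complement of its unit has normalized trace less than $\epsilon/2$. For large $n$, the sum of these embeddings works.
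\end{proof}

\begin{theorem}\label{necessary}
A simple, separable, unital, infinite-dimensional $C^*$-algebra $A$ of finite complexity is classifiable and has real rank zero.
\end{theorem}

\begin{proof}
Nuclearity and the UCT hold by \cite{WY}. By Theorem \ref{star}, $\Cu(A)$ is almost unperforated, so $A$ has strict comparison \cite[Section 4]{R04}.

Suppose that $T(A)$ is empty. Then every functional is either zero, or infinite on all non-zero elements. By Lemma \ref{functionals} and almost unperforation, $x\leq y$ whenever $y\neq0$. So $A$ is a Kirchberg algebra. It is therefore $\JS$-stable and has real rank zero \cite{R02}.

Suppose now that $T(A)$ is non-empty. By Theorem \ref{lft}, Lemma \ref{divide} applies to every non-zero corner of $A$. Given a finite set, approximate it in $\|\cdot\|_2$ by a finite-dimensional subalgebra $F$, which we may take to contain $1_A$. For each block of $F$, with matrix units $e_{ij}$, apply Lemma \ref{divide} in $e_{11}Ae_{11}$ and form $\sum_ie_{i1}\theta(\cdot)e_{1i}$. Summing over the blocks gives a $*$-homomorphism $M_m\to A$ that commutes with $F$, and whose unit has trace greater than $1-\epsilon$ for all traces.

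Hence each $M_m$ embeds unitally in the relative commutant of $A$ in its uniform tracial ultrapower; that is, $A$ is uniformly McDuff. A simple, separable, unital, nuclear algebra with this property and strict comparison is $\JS$-stable \cite[Theorems 4.6 and 5.6]{CETW}.

By \cite[Theorem 7.2]{R04}, real rank zero follows if the image of $K_0(A)$ in $\Aff(T(A))$ is dense. Let $G$ be the closure of this image, and write $\widehat a(\tau):=\tau(a)$. For a non-zero projection $q\in A$, Lemma \ref{divide} applied in $qAq$ shows that $\widehat q/m\in G$ for all $m$. Hence $\R\widehat q\subseteq G$. By Theorem \ref{lft}, $G$ then contains $\widehat a$ for every self-adjoint $a\in A$. These functions are dense in $\Aff(T(A))$.
\end{proof}

\section{Classifiable algebras}\label{class sec}

Let $\mathcal R$ be the class of stably finite classifiable $C^*$-algebras of real rank zero. It is closed under taking matrix algebras and non-zero corners. This section completes the proof of Theorem \ref{main} by establishing the following.

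\begin{theorem}\label{upper}
Every $A\in\mathcal R$ has complexity rank at most two. If $K_1(A)$ is torsion free, then $A$ has complexity rank at most one.
\end{theorem}

We use four facts from the classification program.
\begin{enumerate}[(C1)]
\item Stably finite classifiable algebras are determined up to isomorphism by $K$-theory, the class of the unit, the trace simplex, and its pairing with $K_0$ \cite{GLN,EGLN,TWW,CETWW}. For $A\in\mathcal R$, the pairing $\rho:K_0(A)\to\Aff(T(A))$ has dense image, and a non-zero class $g$ is positive exactly when $\rho(g)$ is strictly positive \cite{R04}.
\item Let $T$ be a metrizable Choquet simplex and $G_0,G_1$ countable abelian groups. Let $\rho:G_0\to\Aff(T)$ be a homomorphism with dense image, and let $g\in G_0$ satisfy $\rho(g)=1$. Then $(G_0,g,G_1,T,\rho)$ is the invariant of a simple AH algebra in $\mathcal R$ with no dimension growth \cite[Section 4]{EG}. By (C1), every member of $\mathcal R$ is such an algebra. So it is tracially AF \cite{Lin} and approximately divisible \cite{EGL}.
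\item By approximate divisibility and \cite[Theorem 1.3]{BKR}, each $B\in\mathcal R$ is the closure of an increasing union of unital subalgebras $B_n$, such that $B_n'\cap B_{n+1}$ contains a unital finite-dimensional subalgebra whose blocks all have size at least $n$.
\item Let $A,B\in\mathcal R$. Every class in $KK(A,B)$ inducing a positive unital map on $K_0$ agrees on total $K$-theory with a unital $*$-homomorphism. Two unital $*$-homomorphisms that agree on total $K$-theory are approximately unitarily equivalent \cite[Theorem 1.1]{Da}.
\end{enumerate}

\subsection{Towers}

The following construction cuts a cycle in two places. It abstracts the one used in \cite[Section 5]{JW}, which follows Enders \cite{En}; see also \cite{ALL}. Fix the function $\varphi:\R/\Z\to[0,1]$ that is zero within distance $1/8$ of $0$, one within distance $1/8$ of $1/2$, and linear in between.

\begin{lemma}\label{towers}
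Let $\alpha$ be an automorphism of $B$, implemented in $B\rtimes_\alpha\Z$ by $u$. Let $(e_j)_{j\in\Z/d}$ be orthogonal projections in $B$ with sum $e$. There are unital $C^*$-subalgebras $C$, $D$ and $E\subseteq C\cap D$ of $e(B\rtimes_\alpha\Z)e$, and a positive contraction $h\in E$, with the following properties.
\begin{enumerate}[(i)]
\item Each of $C,D,E$ is isomorphic to a finite direct sum of unital corners of matrix algebras over $B$.
\item Suppose that $|k|\leq d/8$, and that $y\in eBu^ke$ satisfies $ye_j=e_{j+k}y$ for all $j$. Then $hy\in C$, $(e-h)y\in D$, $h(e-h)y\in E$, and $\|[h,y]\|\leq4|k|\|y\|/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an interval $I\subseteq\Z$ with at most $d$ elements, put $C_I:=\sum_{i,j\in I}e_iBu^{i-j}e_j$. The map $c\mapsto(u^{-i}e_ice_ju^j)_{i,j\in I}$ identifies $C_I$ with the corner of $M_{|I|}(B)$ cut down by $\diag(\alpha^{-i}(e_i))$. Note that $C_{I+d}=C_I$. With $m:=\lceil d/2\rceil$, put
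\[
C:=C_{[0,d)},\qquad D:=C_{[m-d,m)},\qquad E:=C_{[0,m)}\oplus C_{[m,d)},\qquad h:=\sum_j\varphi(j/d)e_j.
\]
For $y$ as in (ii), we have $e_iy\in e_iBu^ke_{i-k}$. If $\varphi(i/d)\neq0$, we may represent $i$ in $(d/8,7d/8)$, and then $i$ and $i-k$ both lie in $[0,d)$. So $hy\in C$. If $\varphi(i/d)\neq1$, we may represent $i$ in $(-3d/8,3d/8)$, and then both lie in $[m-d,m)$. So $(e-h)y\in D$. If $0<\varphi(i/d)<1$, both lie in $[0,m)$ or both lie in $[m,d)$. So $h(e-h)y\in E$.

Finally, $[h,y]=\sum_i\big(\varphi(i/d)-\varphi((i-k)/d)\big)e_iy$, and $\varphi$ is $4$-Lipschitz.
\end{proof}

\subsection{The rank one case}

We need stably finite analogues of R\o rdam's crossed product models \cite{R95}. The algebraic first step below is a version of a lemma from that paper.

\begin{proposition}\label{model}
If $A\in\mathcal R$ and $K_1(A)$ is torsion free, then $A\cong p(B\rtimes_\alpha\Z)p$ for some AF algebra $B$, automorphism $\alpha$, and projection $p\in B$.
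\end{proposition}

\begin{proof}
We first find a countable torsion free abelian group $G$ and an automorphism $\kappa$ such that $1-\kappa$ has cokernel $K_0(A)$ and kernel $K_1(A)$. Put $R:=\Z[x,x^{-1}]$, $t:=1-x$ and $R':=R[t^{-1}]$. As a group, $R'=tR\oplus\bigoplus_{i\geq0}\Z t^{-i}$. Write $K_0(A)=P/P'$, with $P$ countable and free abelian.

On $(P\otimes R)+(P'\otimes R')\subseteq P\otimes R'$, multiplication by $t$ is injective with cokernel $P/P'$. On $K_1(A)\otimes(R'/R)$, it is surjective with kernel $K_1(A)$. Both $R$-modules are torsion free as groups. Let $G$ be their direct sum, and let $\kappa$ be multiplication by $x$.

Let $\pi:G\to K_0(A)$ be the quotient map. Declare a non-zero $g\in G$ to be positive when $\rho(\pi(g))$ is strictly positive. As $\rho\circ\pi$ has dense image, $G$ is a non-cyclic simple dimension group with state space $T(A)$ \cite{EHS}. The automorphism $\kappa$ preserves $\rho\circ\pi$. So there is a stable simple AF algebra $B_0$ with $K_0(B_0)=G$, and an automorphism $\alpha_0$ inducing $\kappa$. Choose a projection $p\in B_0$ with $\pi([p])=[1_A]$.

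Let $\sigma$ be the shift on $\JS^{\otimes\Z}$, and put
\[
B:=B_0\otimes\JS^{\otimes\Z}\otimes\JS,\qquad\alpha:=\alpha_0\otimes\sigma\otimes\mathrm{id},\qquad A':=p(B\rtimes_\alpha\Z)p.
\]
Then $B\cong B_0$ is AF, and $A'$ is nuclear and $\JS$-stable and satisfies the UCT. Fix a non-scalar unitary $v\in\JS$, and let $v_n$ be its copy in the $n$th factor of $\JS^{\otimes\Z}$. This sequence of multipliers asymptotically commutes with $B$, and $\alpha^k(v_n)=v_{n+k}$. So $\alpha^k$ is outer for $k\neq0$, and $A'$ is simple by \cite{Ki}.

Let $\tau\in T(A')$ and $y\in pBu^kp$, with $k\neq0$. Then
\[
\tau(y)=\tau(v_nyv_n^*)=\tau(v_nv_{n+k}^*y)+o(1).
\]
On $p\otimes\JS^{\otimes\Z}$, the trace $\tau$ is the product trace. Hence the elements $p(v_nv_{n+k}^*-|\mathrm{tr}(v)|^2)$ are orthogonal in $L^2(\tau)$ for distant values of $n$, and so tend weakly to zero. Thus $\tau(y)=|\mathrm{tr}(v)|^2\tau(y)$. As $|\mathrm{tr}(v)|<1$, we get $\tau(y)=0$.

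So traces on $A'$ are determined by their restrictions to $pBp$. Conversely, the densely defined lower semicontinuous traces on $B$ are determined by $K_0$, hence are $\alpha$-invariant, and hence extend to the crossed product. Therefore $T(A')=T(pBp)=T(A)$. The Pimsner--Voiculescu sequence gives $K_0(A')=K_0(A)$ and $K_1(A')=K_1(A)$, compatibly with the unit and the pairing. Now (C1) gives $A'\cong A$.
\end{proof}

\begin{proposition}\label{rank one}
If $A\in\mathcal R$ and $K_1(A)$ is torsion free, then $A$ has complexity rank at most one.
\end{proposition}

\begin{proof}
Write $A=p(B\rtimes_\alpha\Z)p$ as in Proposition \ref{model}. Let $X\subseteq A$ be finite and let $\epsilon>0$. By linearity and density, we may assume that each element of $X$ lies in some $pBu^kp$.

The dual action $\gamma$ of the circle restricts to $A$. Each $\gamma_\lambda$ is homotopic to the identity, so it is approximately inner by (C4). Let $s\in M_d$ be the cyclic shift. Conjugating $\bigoplus_{\lambda^d=1}\gamma_\lambda$ by the Fourier matrix gives a unital $*$-homomorphism
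\[
\iota_d:A\to A\otimes M_d,\qquad\iota_d(y)=y\otimes s^k\quad\text{for }y\in pBu^kp.
\]
It is approximately unitarily equivalent to $y\mapsto y\otimes1$.

Apply Lemma \ref{towers} to $(B\otimes M_d,\alpha\otimes\mathrm{id})$ with $e_j:=p\otimes e_{jj}$. For all large $d$, we get AF subalgebras $C$, $D$ and $E\subseteq C\cap D$ of $A\otimes M_d$, and $h\in E$, satisfying Definition \ref{dec} for $\iota_d(X)$ and $\epsilon/2$. The element $h$ has finite spectrum. So we may replace $E$ by a sufficiently large finite-dimensional subalgebra containing $h$. We may then replace $C$ and $D$ by sufficiently large finite-dimensional subalgebras containing the new $E$.

Do this for $d$ and for $d+1$, conjugate by suitable unitaries, and put $F:=M_d\oplus M_{d+1}$. We obtain unital finite-dimensional subalgebras $C$, $D$ and $E\subseteq C\cap D$ of $A\otimes F$, and $h\in E$, satisfying Definition \ref{dec} for $X\otimes1_F$ and $\epsilon$.

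Every integer at least $d^2$ is a non-negative integer combination of $d$ and $d+1$. So (C3) gives a unital $*$-homomorphism $F\to A_\infty\cap A'$, and hence a unital $*$-homomorphism $\Theta:A\otimes F\to A_\infty$ with $\Theta(a\otimes1)=a$. The restrictions of $\Theta$ to $C$, $D$ and $E$ lift to sequences of unital $*$-homomorphisms $\theta_n^C$, $\theta_n^D$ and $\theta_n^E$ into $A$. These agree asymptotically on $E$, uniformly on its unit ball. For large $n$, their images and $\theta^E_n(h)$ satisfy Definition \ref{dec} for $X$ and $\epsilon$.
\end{proof}

\subsection{The general case}

The last step above needs the pieces to be finite-dimensional. For rank two, we show instead that $A$ is an approximate retract of an algebra that contains exact towers.

\begin{proof}[Proof of Theorem \ref{upper}]
It remains to prove the first statement. By (C2), there is $B\in\mathcal R$ with
\[
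K_0(B)=K_0(A)\oplus K_1(A),\qquad [1_B]=([1_A],0),\qquad K_1(B)=0,\qquad T(B)=T(A),
\]
where the pairing is that of the first summand.

Take $B_n$ and finite-dimensional $F_n\subseteq B_n'\cap B_{n+1}$ as in (C3). Let $u_n\in F_n$ be the cyclic shift in each block. The $u_n$ commute with each other, and $\alpha:=\lim_n\mathrm{Ad}(u_1\cdots u_n)$ defines an automorphism of $B$. It cyclically permutes the diagonal matrix units in each block of $F_n$. Put $A':=B\rtimes_\alpha\Z$.

If $b\in B_n$, then $bu^k$ commutes with the center of $F_n$, and shifts the diagonal matrix units of each block by $k$. Apply Lemma \ref{towers} in each block of $F_n$, for large $n$, and take direct sums. This shows that $A'$ decomposes over finite direct sums of corners of matrix algebras over $B$. These have rank at most one by Proposition \ref{rank one}. So $A'$ has rank at most two.

Each non-zero power of $\alpha$ moves a central sequence of matrix units, and so is outer. Thus $A'$ is simple \cite{Ki}. As $\alpha$ is approximately inner, every trace on $B$ extends to $A'$. Theorem \ref{necessary} now shows that $A'\in\mathcal R$. Since $\alpha_*=\mathrm{id}$, the Pimsner--Voiculescu sequence gives
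\[
K_0(A')\cong K_0(B)\cong K_1(A').
\]
The first isomorphism is induced by the inclusion of $B$. It is an order isomorphism, by (C1) and the surjectivity of $T(A')\to T(B)$.

Consequently there are graded homomorphisms $K_*(A)\to K_*(A')\to K_*(A)$, positive and unital on $K_0$, whose composition is the identity. By the UCT, they lift to $\xi\in KK(A,A')$ and $\eta\in KK(A',A)$, and $\eta\circ\xi$ is invertible. Replacing $\eta$ by $(\eta\circ\xi)^{-1}\circ\eta$, we may assume that $\eta\circ\xi=1$.

By (C4), there are unital $*$-homomorphisms $\phi:A\to A'$ and $\psi:A'\to A$ such that $\psi\circ\phi$ is approximately inner. So every finite subset of $A$ is approximately contained in a unitary conjugate of $\psi(A')$. Hence $A\in\mathcal D_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{necessary} shows that (i) implies (iii), and clearly (ii) implies (i). An algebra as in (iii) is either in $\mathcal R$ or a UCT Kirchberg algebra \cite[Section 4.1]{R02}. By Theorem \ref{upper} and \cite[Theorem 1.6]{JW}, it has rank at most two, and rank at most one if $K_1$ is torsion free. If $K_1$ has torsion, the rank exceeds one by \cite[Theorem 1.5]{JW}. Finally, a separable algebra is locally finite-dimensional exactly when it is AF.
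\end{proof}

\begin{corollary}\label{nonsep}
A simple unital $C^*$-algebra $A$ of finite complexity, separable or not, has rank at most two. It has rank at most one exactly when $K_1(A)$ is torsion free.
\end{corollary}

\begin{proof}
Given a finite set $X\subseteq A$, take a countable elementary submodel $M$ of a sufficiently large structure $H(\theta)$, with $A,X\in M$. For a subalgebra $B\in M$ of $A$, let $B_M$ be the closure of $B\cap M$. If $B$ has finite complexity then so does $B_M$, by induction on the rank. Indeed, for a finite subset of $B\cap M$ and rational $\epsilon$, elementarity provides data $C,D,E,h$ in $M$, and shows that $C_M,D_M,E_M,h$ satisfy Definition \ref{dec} with tolerance $2\epsilon$.

Elementarity also shows that $A_M$ is simple and that $K_1(A_M)\to K_1(A)$ is injective. As $X\subseteq A_M$, the upper bounds follow from Theorem \ref{main}. The lower bound is again \cite[Theorem 1.5]{JW}.
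\end{proof}

\section{Non-simple algebras}\label{nonsimple sec}

In this section we prove Theorem \ref{intro nonsimple}. We first bound the weak complexity rank from above, and then give a lower bound for the complexity rank.

\subsection{Weak complexity rank one}

The use of a positive element of $\Oi$ with full spectrum in the next proof follows \cite{BGSW}.

\begin{proposition}\label{weak}
If $B$ has finite complexity, then $B\otimes\Oi$ has weak complexity rank at most one.
\end{proposition}

\begin{proof}
Let $a\in\Oi$ be self-adjoint with spectrum $[0,1]$. We claim that for each finite $X\subseteq B$, the set $X\otimes a$ can be approximated arbitrarily well by finite-dimensional subalgebras of $B\otimes\Oi$. For finite-dimensional $B$ this holds because $\Oi$ has real rank zero. By Remark \ref{induction}, we may assume that $B$ decomposes over algebras for which the claim holds.

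Let $s_1,s_2\in\Oi$ be isometries with orthogonal ranges. Put $f(t):=\min(2t,1)$ and $g(t):=f(1-t)$, and define $m\in C([0,1],\Oi)$ by
\[
m(t):=f(t)s_1as_1^*+g(t)s_2as_2^*.
\]
Each $m(t)$ has spectrum $[0,1]$. So functional calculus with $m$, and with the constant function $a$, defines two full unital $*$-homomorphisms $C[0,1]\to C([0,1],\Oi)$. They are nuclear and homotopic. Full unital nuclear $*$-homomorphisms from a separable exact algebra to a unital $\Oi$-stable algebra are approximately unitarily equivalent if they have the same $KK_{\mathrm{nuc}}$-class \cite[Theorem B]{Ga}. Given $\epsilon>0$, we thus get a unitary $v\in C([0,1],\Oi)$ with $\|vmv^*-a\|<\epsilon$.

Assume that $X$ consists of contractions, and apply Lemma \ref{seq} to $C^*(X)$. Let $v_n\in B\otimes\Oi$ be the image of $v$ under the $*$-homomorphism given by functional calculus with $h_n$. Then $v_n$ asymptotically commutes with $X\otimes1$. For large $n$ and $x\in X$, the element $v_n^*(x\otimes a)v_n$ is therefore within $2\epsilon$ of
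\[
f(h_n)x\otimes s_1as_1^*+g(h_n)x\otimes s_2as_2^*.
\]
Also $f(h_n)x\in_\epsilon C_n$ and $g(h_n)x\in_\epsilon D_n$. Fix such an $n$. The claim for $C_n$ and $D_n$ gives finite-dimensional $F_1,F_2\subseteq B\otimes\Oi$ such that the displayed elements are within $4\epsilon$ of $s_1F_1s_1^*\oplus s_2F_2s_2^*$. This proves the claim.

Now $B\otimes\Oi\cong B\otimes\Oi^{\otimes\infty}$. A finite subset is approximately contained in some $B\otimes\Oi^{\otimes n}$, which has finite complexity. Take $h$ to be $a$ in the next tensor factor, and apply the claim to $a$ and to $1-a$.
\end{proof}

\subsection{A lower bound for complexity rank}

Let $I_1,\dots,I_N$ be ideals in $A$. For a $C^*$-subalgebra $B\subseteq A$ and $0\leq j\leq N$, define
\[
\Phi_j(B):=\{f\in C_0((0,1]^j,B)\mid f(t)\in I_i\text{ whenever }i>j\text{ or }t_i=1\}.
\]
Setting $t_j=1$ defines a $*$-homomorphism $\Phi_j(B)\to\Phi_{j-1}(B)$.

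Note that $\Phi_j(B)$ is the intersection of the subalgebra $C_0((0,1]^j,B)$ with the ideal $\Phi_j(A)$. Hence an element of $\Phi_j(A)$ within $\delta$ of $C_0((0,1]^j,B)$ is within $2\delta$ of $\Phi_j(B)$. The same holds for matrices.

The next proof combines the approximate Mayer--Vietoris argument of \cite{W} and \cite[Section 4]{JW} with the idea of the ghost lemma from homological algebra.

\begin{proposition}\label{ghost}
If $A\in\mathcal D_r$ with $r$ finite, and $j\geq2^r$, then $\Phi_j(A)\to\Phi_{j-2^r}(A)$ induces zero on $K$-theory.
\end{proposition}

\begin{proof}
We use induction on $r$. We treat $K_1$; the argument for $K_0$ is the same after suspending.

If $r=0$, each class comes from $\Phi_j(F)$ for some finite-dimensional $F\subseteq A$. Consider a block $F'$ of $F$. If $F'\subseteq I_j$, then $\Phi_j(F')$ is a cone in the variable $t_j$. Otherwise $\Phi_{j-1}(F')=0$. In both cases the map is zero on $K$-theory.

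Let $r\geq1$, put $i:=j-2^{r-1}$, and let $u\in1+M_m(\Phi_j(A))$ be unitary. Apply Lemma \ref{seq} to the algebra generated by the entries of the values of $u$. Put
\[
R_n:=\begin{pmatrix}\cos(\pi h_n/2)&-\sin(\pi h_n/2)\\ \sin(\pi h_n/2)&\cos(\pi h_n/2)\end{pmatrix},\qquad
v_n:=\begin{pmatrix}u&0\\0&1\end{pmatrix}R_n\begin{pmatrix}u^*&0\\0&1\end{pmatrix}R_n^*,\qquad
P:=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
If $h_n$ is replaced by $0$ or by $1$, then $v_n$ becomes $1$ or $\diag(u,u^*)$, respectively. So Lemma \ref{seq} shows that
\[
v_n-1,\qquad \diag(u^*,u)v_n-1,\qquad v_n^*Pv_n-P
\]
are asymptotically contained in the matrices over $\Phi_j(C_n)$, $\Phi_j(D_n)$ and $\Phi_j(E_n)$, respectively. Fix a large $n$ and drop it from the notation. Choose a projection $q\in P+M_{2m}(\Phi_j(E))$ close to $v^*Pv$.

By the inductive hypothesis, $[q]-[P]$ maps to zero in $K_0(\Phi_i(E))$. Map everything to level $i$. After adding identity blocks to $u$ and $v$, and enlarging $P$ and $q$ to match, there is a unitary $w$ over the unitization of $\Phi_i(E)$ with $wPw^*=q$.

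As $E$ is nuclear, its near inclusions in $C$ and $D$ survive tensoring with any nuclear algebra, with the error multiplied by at most six. This is a result of Christensen \cite{Ch}; see \cite[Section 2.3]{JW}. Hence $w$ is close to matrices over the unitizations of $\Phi_i(C)$ and of $\Phi_i(D)$, with an error independent of its size.

Now $vw$ almost commutes with $P$, so its upper left corner $a$ is almost unitary. The element $a$ is close to a matrix over the unitization of $\Phi_i(C)$. The upper left corner of $\diag(u^*,u)vw$ is $u^*a$, and this is close to a matrix over the unitization of $\Phi_i(D)$. So in $K_1(\Phi_i(A))$, the class $[u]=[a]-[u^*a]$ comes from $K_1(\Phi_i(C))\oplus K_1(\Phi_i(D))$. By the inductive hypothesis again, it maps to zero at level $i-2^{r-1}=j-2^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro nonsimple}]
Let $\mathcal T\subseteq\mathcal B(\ell^2(\N))$ be the Bunce--Deddens--Toeplitz algebra of type $2^\infty$. It is the closure of the bounded band matrices such that, for some power $d$ of two, $x_{i+d,j+d}=x_{ij}$ for all but finitely many pairs $(i,j)$. It contains $\K$ and the unilateral shift $V$. Since $1-VV^*$ has rank one, the map $K_0(\K)\to K_0(\mathcal T)$ is zero.

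The algebra $\mathcal T$ has complexity rank at most one. Indeed, given finitely many such band matrices, let $d$ be a large power of two, and put $h:=\diag(\varphi(j/d))_{j\in\N}$. Let $C$, $D$ and $E$ consist of the eventually $d$-periodic operators that are block diagonal for the partitions of $\N$ at the multiples of $d$, at the odd multiples of $d/2$, and at all multiples of $d/2$, respectively. These algebras are AF, and the computation in Lemma \ref{towers} applies.

Put $A_N:=\mathcal T^{\otimes N}\otimes\Oi$. As $\Oi$ has rank one, $r_N\leq N+1$. The weak complexity rank of $A_N$ is one, by Proposition \ref{weak} and because $A_N$ is not AF.

For the lower bound, let $I_i$ be the ideal obtained by replacing the $i$th copy of $\mathcal T$ by $\K$. Then $\Phi_0(A_N)=\K^{\otimes N}\otimes\Oi$. Put $Z:=\{f\in C_0((0,1],\mathcal T)\mid f(1)\in\K\}$. As $K_0(\K)\to K_0(\mathcal T)$ is zero, some $\zeta\in K_0(Z)$ evaluates at $1$ to a generator of $K_0(\K)$. We have $Z^{\otimes N}\otimes\Oi\subseteq\Phi_N(A_N)$, and the external product $\zeta^{\times N}\times[1]$ maps to a generator of $K_0(\Phi_0(A_N))\cong\Z$. Proposition \ref{ghost} therefore forces $2^{r_N}>N$.

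Next put $\mathcal Q:=\mathcal T/\K$. Then $K_1(\mathcal Q)\neq0$, because $V$ has non-zero index. The algebra $A_2$ has the quotient $B:=\mathcal T\otimes\mathcal Q\otimes\Oi$, which contains the ideal $I:=\K\otimes\mathcal Q\otimes\Oi$. The map $K_1(\mathcal Q)\cong K_1(I)\to K_1(B)$ is given by external product with $[1-VV^*]=0$, so it is not injective. Hence $K_0(B)\to K_0(B/I)$ is not surjective. Real rank zero passes to quotients and matrix algebras, and allows projections to be lifted from quotients \cite{BP}. So $A_2$ does not have real rank zero.

Finally, suppose that no separable algebra has rank exactly $r$, for some finite $r\geq1$. Then $\mathcal D_r$ and $\mathcal D_{r-1}$ have the same separable members. By induction, so do all the later classes, which contradicts $r_N\to\infty$. The unitization of $\bigoplus_NA_N$ is locally in $\bigcup_{r<\omega}\mathcal D_r$ and has every $A_N$ as a quotient, so it has rank $\omega$.
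\end{proof}

\section{Questions}\label{questions}

Our proof of Theorem \ref{lft} uses the algebra $E$ in an essential way. So it does not apply to the weak complexity hierarchy of \cite{JW}, in which $E$ is omitted at every level.

\begin{question}
Can a simple, separable, unital $C^*$-algebra have weak complexity rank equal to an infinite ordinal?
\end{question}

Theorem \ref{intro nonsimple} leaves two natural gaps.

\begin{question}
Does $\mathcal T^{\otimes N}$ have complexity rank exactly $N$? Does every countable ordinal occur as a complexity rank?
\end{question}

The last question is the part of \cite[Question 6.3]{JW} that is closest to our methods and that we have not answered.

\begin{question}
Does every non-simple unital AH algebra of real rank zero and slow dimension growth have complexity rank at most two?
\end{question}

\end{document}
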